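\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{{\partial\Omega}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Two-term spectral asymptotics for the Dirichlet Laplacian\\
with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $-h^2\Delta-1$ with Dirichlet conditions on a bounded open subset
of $\R^d$ with $C^{1,\alpha}$ boundary. We show that the two-term
semiclassical formula for the sum of its negative eigenvalues holds with
remainder $O(h^{-d+1+\min\{2\alpha,1\}})$, and that this order is optimal for
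every $d\ge2$ and every $0<\alpha\le1$. The proof rests on an exact trace
identity. It also covers Riesz means of all positive orders and, for
$\alpha>1/2$ and orders greater than one, yields a third term.

\medskip\noindent
\emph{Keywords:} Dirichlet Laplacian; Riesz means; sharp remainder; sum rules.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded, and let
$0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian
$-\Delta_\Omega$. Put $H_\Omega=-h^2\Delta_\Omega-1$. Our subject is the
behavior, as $h\to0+$, of the Riesz means
\[
\tr(H_\Omega)_-^\gamma=\sum_j(1-h^2\lambda_j)_+^\gamma ,
\]
and above all of the eigenvalue sum, which is the case $\gamma=1$. The relevant
constants are
\[
L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)},
\qquad L_d=L_{1,d}.
\]

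For the counting function, $\gamma=0$, the leading term was found by Weyl
\cite{We}. Ivrii \cite{Iv80} obtained the second term for smooth sets whose
periodic billiard trajectories have measure zero; see \cite{Iv03} for less
regular boundaries. For the eigenvalue sum no dynamical hypothesis is needed.
Frank and Geisinger \cite{FG11} proved that if $\bd\in C^{1,\alpha}$,
$0<\alpha\le1$, then
\begin{equation}\label{eq:two}
\tr(H_\Omega)_-=L_d|\Omega|\,h^{-d}-\frac14L_{d-1}|\bd|\,h^{-d+1}
+O(h^{-d+1+\vartheta})
\end{equation}
with $\vartheta=\alpha/(2+\alpha)$.

Later work has enlarged the class of sets. With remainder $o(h^{-d+1})$, the
formula was extended to $C^1$ boundaries in \cite{FG12}. Frank and Larson
extended it to Lipschitz boundaries \cite{FL20} and to all $\gamma>0$
\cite{FL24}. They also proved \eqref{eq:two} with $\vartheta=1/11$ for convex
sets \cite{FL20}, and showed that no rate holds throughout the Lipschitz class
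\cite{FLerr}. For $C^\infty$ boundaries, precise remainders are accessible by
wave equation methods \cite{Iv98}. The heat trace, a much smoother average, was
treated by van den Berg \cite{vdB} for $C^{1,1}$ sets and by Brown \cite{Br}
for Lipschitz sets. To our knowledge the exponent $\alpha/(2+\alpha)$ has not
been improved in the class $C^{1,\alpha}$. Here we determine the best possible
exponent.

\subsection{Main result}

We write $\bd\in C^{1,\alpha}$ if, near each boundary point and in suitable
Cartesian coordinates, $\Omega$ is the region above the graph of a
$C^{1,\alpha}$ function.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\alpha\le1$. For every bounded open set
$\Omega\subset\R^d$ with $\bd\in C^{1,\alpha}$,
\[
\tr(H_\Omega)_-=L_d|\Omega|\,h^{-d}-\frac14L_{d-1}|\bd|\,h^{-d+1}
+O\big(h^{-d+1+\min\{2\alpha,1\}}\big)
\]
as $h\to0+$. For every $d$ and $\alpha$ there is such a set for which $O$
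cannot be replaced by $o$.
\end{theorem}

Thus the remainder has the same order $h^{-d+2}$ as for a ball once
$\alpha\ge1/2$. There is no logarithmic loss at $\alpha=1/2$.

The asymptotic formula is the case $\gamma=1$ of the next theorem. For smooth
$\Omega$ let $M(\Omega)=\int_\bd\mathcal H\,d\sigma$, where $\sigma$ is surface
measure and $\mathcal H$ is the sum of the principal curvatures, positive for a
ball. In Section~\ref{ssec:smooth} we show that for $\alpha>1/2$ this integral
has a limit $M$ along smooth approximations of $\Omega$. For $\alpha\le1/2$ we
set $M=0$.

\begin{theorem}\label{thm:riesz}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $\gamma>0$. Then, as
$h\to0+$,
\[
\tr(H_\Omega)_-^\gamma=L_{\gamma,d}|\Omega|\,h^{-d}
-\frac{L_{\gamma,d-1}}4|\bd|\,h^{-d+1}
+\frac{L_{\gamma,d-2}}{12\pi}M\,h^{-d+2}
+O\big(h^{-d+1+\min\{2\alpha,\gamma\}}\big).
\]
\end{theorem}

The third term is significant when $\alpha>1/2$ and $\gamma>1$. We do not claim
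that the remainder in Theorem~\ref{thm:riesz} is optimal for all $\gamma$.

\subsection{Strategy of the proof}

In contrast to \cite{FG11}, we do not localize the operator. We first derive an
identity for the heat trace whose error terms are all \emph{quadratic} in the
deviation of $\bd$ from a hyperplane. This is the origin of the exponent
$2\alpha$. We then estimate these terms at short times and at complex energies,
and recover the Riesz means by a contour integral.

Throughout, $\lesssim$ denotes an inequality up to a constant depending on $d$,
$\alpha$, $\gamma$ and $\Omega$. The dependence on $\Omega$ is only through the
number $K$ in \eqref{eq:rho} below. The same applies to the positive constants
$c$ and $C$, which may change from line to line.

Let $\nu$ be the inner unit normal, let $u_j$ be real orthonormal
eigenfunctions, and put $\psi_j=\partial_\nu u_j$. Let
$p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For $x,y\in\bd$ define
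\begin{gather*}
b_t(x,y)=t\sum_je^{-t\lambda_j}\psi_j(x)\psi_j(y),\\
\delta_t(x,y)=b_t(x,y)-p_t(x-y),\qquad
f_t(x,y)=2^{-1/2}|\nu(x)-\nu(y)|\,b_t(x,y).
\end{gather*}
The analogues of $\delta_t$ and $f_t$ for a half-space vanish. We set
\begin{align*}
q(s,t)={}&\iint_{\bd\times\bd}(f_sf_t-\delta_s\delta_t)\,d\sigma\,d\sigma\\
&+\iint_{\bd\times\bd}(p_sp_t)(x-y)\,d\sigma\,d\sigma
-|\bd|\int_{\R^{d-1}}(p_sp_t)(x',0)\,dx' .
\end{align*}
Finally, let $Z(t)=\sum_je^{-t\lambda_j}$ and
\[
R(t)=Z(t)-(4\pi t)^{-d/2}|\Omega|+\tfrac14(4\pi t)^{-(d-1)/2}|\bd| .
\]

\begin{proposition}\label{pro:id}
For all $t>0$,
\[
(d-2)R(t)+2tR'(t)=Q(t),\qquad\text{where}\quad Q(t)=\int_0^tq(s,t-s)\,ds .
\]
\end{proposition}

The left side annihilates $t^{1-d/2}$, which is the order of the curvature
term. That term is the subject of the next result.

\begin{proposition}\label{pro:heat}
Let $c_d=\frac13(4\pi)^{-d/2}$. Then
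$R(t)=c_dM\,t^{1-d/2}+O(t^{\alpha-(d-1)/2})$ as $t\to0+$.
\end{proposition}

Short-time bounds alone do not give a power rate for Riesz means. Fix the
integer $m=d$ and put
\[
\widehat Q(z)=\int_0^\infty t^me^{tz}Q(t)\,dt,\qquad \re z<0 .
\]
For $0<h\le1$ let $z_\theta=h^{-2}e^{i\theta}$. To an angle
$\theta\in[\pi h,\pi]$ we associate the parameters
\begin{equation}\label{eq:par}
T=\pi h/\theta\in[h,1],\qquad \kappa=\max\{T^\alpha,h/T\}^{1/8},\qquad
\varepsilon=(\kappa T)^\alpha .
\end{equation}
Waves of energy $z_\theta$ are damped over a distance of order $T$. On this
scale the normal varies by $O(T^\alpha)$. The additional factor $\kappa$ is
what removes the logarithm when $\gamma=2\alpha$.

\begin{proposition}\label{pro:complex}
The function $\widehat Q$ extends analytically to $\C\setminus[0,\infty)$, and
for $\pi h\le\theta\le\pi$,
\[
|\widehat Q(z_\theta)|\lesssim(hT)^m\,T^2h^{1-d}\varepsilon^2 .
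\]
\end{proposition}

For smaller angles we use a bound on the local density of eigenvalues. It also
follows from \cite{Iv03}, but our estimates give a short proof.

\begin{proposition}\label{pro:cluster}
For $k\ge1$ we have $\#\{j:|\sqrt{\lambda_j}-k|\le1\}\lesssim k^{d-1}$.
\end{proposition}

We combine these results by a contour argument in the spirit of Pleijel
\cite{Pl}.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Put $\widetilde R(t)=R(t)-c_dMt^{1-d/2}$. The function $t^{-n/2}$ is the
Laplace transform of $\lambda^{n/2-1}d\lambda/\Gamma(n/2)$, or of the unit mass
at $0$ if $n=0$. Hence $\widetilde R$ is the Laplace transform of a real
measure $\mu$ on $[0,\infty)$, and the remainder in the theorem is
$I=\int(1-h^2\lambda)_+^\gamma\,d\mu(\lambda)$. Let
\[
\widehat R(z)=m!\int\frac{d\mu(\lambda)}{(\lambda-z)^{m+1}},
\qquad z\in\C\setminus[0,\infty).
\]
For $\re z<0$ this equals $\int_0^\infty t^me^{tz}\widetilde R(t)\,dt$.
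Cauchy's formula gives, for $\lambda\ge0$,
\[
(\gamma+1)\cdots(\gamma+m)\,(1-h^2\lambda)_+^\gamma
=-\frac{m!\,h^{-2m}}{2\pi i}\oint_{|z|=h^{-2}}
\frac{(1-h^2z)^{\gamma+m}}{(\lambda-z)^{m+1}}\,dz .
\]
Since $h^2|\lambda-z_\theta|\gtrsim\theta+|1-h^2\lambda|$ for
$0<\theta\le\pi$, and since $\gamma>0$, we may integrate against $\mu$ and use
Fubini's theorem. By conjugation symmetry,
\begin{equation}\label{eq:I}
|I|\lesssim h^{-2m-2}\int_0^\pi\theta^{\gamma+m}|\widehat R(z_\theta)|\,d\theta .
\end{equation}

Let $\theta<\pi h$. We split the integral defining $\widehat R$ into unit
intervals in $\sqrt\lambda$ and use
$|1-h^2\lambda|\ge h|\sqrt\lambda-h^{-1}|$. Proposition~\ref{pro:cluster} gives
\[
h^{-2m-2}|\widehat R(z_\theta)|\lesssim
\sum_{n\ge0}\frac{(h^{-1}+n)^{d-1}}{(\theta+hn)^{m+1}}
\lesssim h^{1-d}\theta^{-m-1}.
\]
So these angles contribute $O(h^{1-d+\gamma})$ to \eqref{eq:I}.

Let $\theta\ge\pi h$. Proposition~\ref{pro:id} holds with $\widetilde R$ in
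place of $R$, and therefore
$(d-4-2m)\widehat R-2z\widehat R'=\widehat Q$. On the circle this reads
\[
\frac{d}{d\theta}\Big(e^{i(m+2-d/2)\theta}\widehat R(z_\theta)\Big)
=-\frac i2\,e^{i(m+2-d/2)\theta}\,\widehat Q(z_\theta).
\]
By Proposition~\ref{pro:heat}, and since $\widetilde R$ is bounded for $t\ge1$,
we have $|\widehat R(z_\pi)|\lesssim h^{2m+3-d+2\alpha}$. Hence
\[
|\widehat R(z_\theta)|\lesssim h^{2m+3-d+2\alpha}
+\int_\theta^\pi|\widehat Q(z_{\theta'})|\,d\theta' .
\]
We insert this into \eqref{eq:I}, interchange the integrals and apply
Proposition~\ref{pro:complex}. The result is
\begin{align*}
|I|&\lesssim h^{1-d+\gamma}+h^{1-d+2\alpha}
+h^{-2m-2}\int_{\pi h}^\pi\theta^{\gamma+m+1}|\widehat Q(z_\theta)|\,d\theta\\
&\lesssim h^{1-d}\Big(h^\gamma+h^{2\alpha}
+\int_h^1(h/T)^\gamma\,T^{2\alpha}\kappa^{2\alpha}\,\frac{dT}T\Big).
\end{align*}
On $[h,1]$ we have $(h/T)^\gamma T^{2\alpha}\le h^{\min\{2\alpha,\gamma\}}$.
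By \eqref{eq:par}, $\int_h^1\kappa^{2\alpha}\,dT/T$ is bounded independently
of $h$. This proves the theorem.
\end{proof}

Proposition~\ref{pro:id} is proved in Section~\ref{sec:id},
Proposition~\ref{pro:heat} in Section~\ref{sec:heat}, and
Propositions~\ref{pro:complex} and~\ref{pro:cluster} in
Section~\ref{sec:complex}. Section~\ref{sec:opt} contains the examples that
complete the proof of Theorem~\ref{thm:main}.

\section{The trace identity}\label{sec:id}

\subsection{Preliminaries}

Let $[\,\cdot\,]_\alpha$ denote the H\"older seminorm in the space variable.
Patching together the local graphs, we find $\rho\in C^1(\R^d)$ and $K\ge1$
such that $\Omega=\{\rho>0\}$ and
\begin{equation}\label{eq:rho}
\rho(x)=-1\ \text{ for }|x|\ge K,\qquad
\|\nabla\rho\|_\infty+[\nabla\rho]_\alpha\le K,\qquad
|\rho|+|\nabla\rho|\ge1/K .
\end{equation}
Then $\nu=\nabla\rho/|\nabla\rho|$, and $\sigma(B(x,r))\lesssim r^{d-1}$ for
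all balls.

We use the Schauder gradient estimate in the following form. It is the local,
rescaled estimate for divergence form equations, applied to $v-\phi$; see
\cite[Chapter IV]{Li} and \cite[Theorem 1.1 and Section 4]{DEK}.

\begin{lemma}\label{lem:schauder}
Let $x\in\overline\Omega$, $0<l\le1$ and
$\mathcal C=(\Omega\cap B(x,l))\times(t-l^2,t]$. Let $v$ be a weak solution of
$\partial_tv-\Delta v=F$ in $\mathcal C$ with $v=\phi$ on $\bd\cap B(x,l)$. If
the right side below is finite, then $\nabla v$ is continuous up to $\bd$ near
$(x,t)$, and
\[
|\nabla v(x,t)|\lesssim l^{-2-d/2}\|v\|_{L^2(\mathcal C)}
+\sup_{\mathcal C}\big(l|F|+l|\partial_t\phi|+l^{-1}|\phi|+|\nabla\phi|
+l^\alpha[\nabla\phi]_\alpha\big),
\]
where the seminorm is taken over $\Omega\cap B(x,l)$.
\end{lemma}

If $(-\Delta-z)V=F$ in $\Omega$, $V=\phi$ on $\bd$ and $|z|l^2\lesssim1$, we
can apply the lemma to $e^{-tz}V$ at time $0$. With $B=\Omega\cap B(x,l)$ this
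gives
\begin{equation}\label{eq:ell}
|\nabla V(x)|\lesssim l^{-1-d/2}\|V\|_{L^2(B)}
+\sup_B\big(l|F|+l^{-1}|\phi|+|\nabla\phi|+l^\alpha[\nabla\phi]_\alpha\big).
\end{equation}
In particular $u_j\in C^1(\overline\Omega)$, with norm bounded by a polynomial
in $\lambda_j$. Hence the eigenfunction expansions of the kernels below
converge in $C^1(\overline\Omega)$ in each variable.

Let $k_t(x,y)$ be the Dirichlet heat kernel, extended by zero outside $\Omega$.
For $y\in\bd$ let
\[
P_t(x,y)=\partial_{\nu(y)}k_t(x,y)=\sum_je^{-t\lambda_j}u_j(x)\psi_j(y)\ge0 ,
\]
so that $b_t=t\,\partial_{\nu(x)}P_t\ge0$. Write
$\bar p_t(x)=t^{-d/2}e^{-c|x|^2/t}$. Starting from $0\le k_t\le p_t$, we apply
Lemma~\ref{lem:schauder} with $l=\sqrt t/2$, first in $y$ and then in $x$. For
$0<t\le1$ we obtain
\begin{equation}\label{eq:gauss}
P_t(x,y)\lesssim\min\{\sqrt t,\operatorname{dist}(x,\bd)\}\,t^{-1}\bar p_t(x-y),
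\qquad b_t(x,y)\lesssim\bar p_t(x-y).
\end{equation}
The factor $\operatorname{dist}(x,\bd)$ comes from integrating the bound
$|\nabla_xP_t|\lesssim t^{-1}\bar p_t$ from the boundary.

For $x\in\Omega$ and $x'\in\R^d$ we have the classical first-exit formula
\begin{equation}\label{eq:exit}
p_t(x-x')-k_t(x,x')=\int_0^t\!\int_\bd P_{t-s}(x,y)\,p_s(y-x')\,d\sigma(y)\,ds .
\end{equation}
To verify it, differentiate $\int_\Omega k_{t-s}(x,y)p_s(y-x')\,dy$ in $s$ and
use Green's formula.

We also need Rellich's identity \cite{Re}. If $u,v\in C^1(\overline\Omega)$,
$\Delta u,\Delta v\in L^2(\Omega)$ and $X$ is a smooth vector field, then
\begin{multline}\label{eq:rellich}
\int_\Omega\Big((X\cdot\nabla v)\Delta u+(X\cdot\nabla u)\Delta v
+\big(DX+DX^{\mathsf T}-\operatorname{div}X\big)\nabla u\cdot\nabla v\Big)dx\\
=\int_\bd\Big((X\cdot\nu)\nabla u\cdot\nabla v-(X\cdot\nabla v)\partial_\nu u
-(X\cdot\nabla u)\partial_\nu v\Big)d\sigma .
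\end{multline}
This is the divergence theorem for a field that is continuous on
$\overline\Omega$ and has integrable divergence. Taking $X$ constant and
$X(x)=x$, we get
\begin{equation}\label{eq:rell2}
(\lambda_j-\lambda_k)(u_j,\partial_iu_k)=\int_\bd\nu_i\psi_j\psi_k\,d\sigma,
\qquad 2\lambda_j=-\int_\bd(x\cdot\nu)\,\psi_j^2\,d\sigma .
\end{equation}

\subsection{Two formulas for the heat trace}

Put $Y(t)=(4\pi t)^{-d/2}|\Omega|-Z(t)$. The first formula below is linear in
$b$ and the second is quadratic. The second is a sum rule of Harrell and Stubbe
\cite{HS97,HS11}, transferred to the boundary by \eqref{eq:rell2}.

\begin{lemma}
For $t>0$, with double integrals over $\bd\times\bd$,
\begin{align}
Y(t)&=\int_0^t\!\iint b_s(x,y)\,p_{t-s}(x-y)\,d\sigma\,d\sigma\,ds,
\label{eq:lin}\\
d\,Y(t)+2tY'(t)&=\int_0^t\!\iint\nu(x)\cdot\nu(y)\,b_s(x,y)\,b_{t-s}(x,y)
\,d\sigma\,d\sigma\,ds.\label{eq:quad}
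\end{align}
\end{lemma}

\begin{proof}
Take $x'=x$ in \eqref{eq:exit}. Expand the factor $p_s(x-y)$ by
\eqref{eq:exit} once more, using $k_s(x,y)=0$ for $y\in\bd$. Integration over
$x$ gives
\[
Y(t)=\int_{\substack{s_1,s_2>0\\ s_1+s_2<t}}\iint
\Big(\int_\Omega P_{s_1}(x,y)P_{s_2}(x,y')\,dx\Big)
p_{t-s_1-s_2}(y-y')\,d\sigma\,d\sigma\,ds_1ds_2 ,
\]
where all factors are nonnegative. The inner integral equals $b_s(y,y')/s$ with
$s=s_1+s_2$. This proves \eqref{eq:lin}.

Let $x^i_{jk}=(u_j,x_iu_k)$ and $B^i_{jk}=(u_j,\partial_iu_k)=-B^i_{kj}$.
Integration by parts and Parseval's identity give
\[
(\lambda_j-\lambda_k)x^i_{jk}=-2B^i_{jk},\qquad
-2\sum_jx^i_{jk}B^i_{jk}=1,\qquad
\sum_{i,j}(B^i_{jk})^2=\lambda_k .
\]
Let $g(\lambda)=e^{-t\lambda}$. Multiply the second relation by $g(\lambda_k)$
and sum over $i$ and $k$. Multiply the third by $2g'(\lambda_k)$ and sum over
$k$. The sums converge absolutely, and $B^i_{jk}=0$ if $\lambda_j=\lambda_k$.
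After symmetrizing in $j$ and $k$ we find
\[
d\,Z+2tZ'=\sum_i\sum_{\lambda_j\ne\lambda_k}
\Big(g'(\lambda_j)+g'(\lambda_k)
-2\,\frac{g(\lambda_j)-g(\lambda_k)}{\lambda_j-\lambda_k}\Big)(B^i_{jk})^2 .
\]
By the error formula for the trapezoidal rule, the bracket equals
\[
-(\lambda_j-\lambda_k)^2\int_0^ts(t-s)\,e^{-s\lambda_j-(t-s)\lambda_k}\,ds .
\]
Now insert \eqref{eq:rell2} and sum under the integral; all terms have the same
sign. Since $d\,Y+2tY'=-(d\,Z+2tZ')$, we obtain \eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:id}]
We subtract twice \eqref{eq:lin} from \eqref{eq:quad}, write
$\nu(x)\cdot\nu(y)=1-\frac12|\nu(x)-\nu(y)|^2$, and complete the square. All
integrals converge absolutely by \eqref{eq:gauss}, and we get
\[
(d-2)Y+2tY'=\int_0^t\!\iint
\big(\delta_s\delta_{t-s}-f_sf_{t-s}-p_sp_{t-s}\big)\,d\sigma\,d\sigma\,ds .
\]
The function $Y_0(t)=\frac14(4\pi t)^{-(d-1)/2}|\bd|$ satisfies
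\[
(d-2)Y_0+2tY_0'=-Y_0
=-|\bd|\int_0^t\!\int_{\R^{d-1}}(p_sp_{t-s})(x',0)\,dx'\,ds .
\]
Since $R=Y_0-Y$, the proposition follows.
\end{proof}

\section{Short-time asymptotics}\label{sec:heat}

\subsection{Comparison with a half-space}\label{ssec:half}

In this subsection we assume, besides \eqref{eq:rho}, that
$[\nabla\rho]_\beta\le A$ for some $\beta\in[\alpha,1]$ and $A\ge1$. Constants
do not depend on $A$. The choice $(\beta,A)=(\alpha,K)$ is always possible.

Fix $y\in\bd$ and consider the following functions of $x$:
\[
r=|x-y|,\qquad\xi=\nu(y)\cdot(x-y),\qquad a=\xi-\frac{\rho(x)}{|\nabla\rho(y)|}.
\]
Then $a=\xi$ on $\bd$, and both $a$ and $\nabla a$ vanish at $y$. Hence
\begin{equation}\label{eq:a}
|a|\lesssim Ar^{1+\beta},\qquad|\nabla a|\lesssim Ar^\beta,\qquad
[\nabla a]_\beta\lesssim A\qquad\text{on }\R^d .
\end{equation}
For $x\in\bd$ put $\xi'=\nu(x)\cdot(x-y)$. Then
\begin{equation}\label{eq:flat}
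|\nu(x)-\nu(y)|\lesssim Ar^\beta,\qquad
|\xi|+|\xi'|\lesssim Ar^{1+\beta}\qquad\text{on }\bd .
\end{equation}
The analogue of $P_t(x,y)$ for the tangent half-space is $\xi\,p_t(x-y)/t$. The
difference
\[
D_t(x)=P_t(x,y)-\xi\,p_t(x-y)/t
\]
solves the heat equation in $\Omega$ and equals $-a\,p_t/t$ on $\bd$. Taking
its normal derivative, we find
\begin{equation}\label{eq:delta}
\delta_t(x,y)=t\,\partial_\nu D_t(x)
-\frac12\Big(|\nu(x)-\nu(y)|^2+\frac{\xi\xi'}t\Big)p_t(x-y).
\end{equation}

\begin{lemma}\label{lem:point}
For $0<t\le1$,
\[
|D_t(x)|\lesssim A\,t^{(\beta-1)/2}\bar p_t(x-y),\qquad
|\delta_t(x,y)|+|f_t(x,y)|\lesssim A\,t^{\beta/2}\bar p_t(x-y).
\]
\end{lemma}

\begin{proof}
For small $\eta>0$ the points $y_\pm=y\pm\eta\nu(y)$ have distance at least
$\eta/2$ from $\bd$, and $y_-\notin\Omega$. Thus $|y'-y|\le3|y'-y_\pm|$ for
$y'\in\bd$. Since $|y'-y_-|^2-|y'-y_+|^2=4\eta\,\xi(y')$, we get
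\[
\eta^{-1}|p_s(y'-y_+)-p_s(y'-y_-)|\lesssim|\xi(y')|\,s^{-1}\bar p_s(y'-y)
\lesssim A\,s^{(\beta-1)/2}\bar p_s(y'-y).
\]
Subtract the formulas \eqref{eq:exit} for $x'=y_\pm$, divide by $\eta$ and let
$\eta\to0$. This yields
\[
|D_t(x)|\lesssim A\int_0^t\!\int_\bd P_{t-s}(x,y')\,
s^{(\beta-1)/2}\bar p_s(y'-y)\,d\sigma(y')\,ds .
\]
We insert \eqref{eq:gauss}. Because $|x-y'|^2/(t-s)+|y'-y|^2/s\ge r^2/t$, we
can extract a factor $e^{-cr^2/t}$ and still keep both Gaussians, with a
smaller $c$. What remains of the integral over $s<t/2$ is at most
\[
Ct^{-(d+1)/2}\int_0^ts^{\beta/2-1}ds\lesssim t^{(\beta-1-d)/2}.
\]
With $\varrho=\operatorname{dist}(x,\bd)$, what remains of the integral over
$s>t/2$ is at most
\[
Ct^{(\beta-1-d)/2}\int_0^\infty\varrho\,s^{-3/2}e^{-c\varrho^2/s}\,ds
\lesssim t^{(\beta-1-d)/2}.
\]
This proves the bound on $D_t$.

Next apply Lemma~\ref{lem:schauder} with $l=\sqrt t/2$ and $\phi=-a\,p_t/t$. By
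\eqref{eq:a} it gives $|\nabla D_t|\lesssim At^{\beta/2-1}\bar p_t$. The bound
on $\delta_t$ now follows from \eqref{eq:delta} and \eqref{eq:flat}, together
with $|\nu(x)-\nu(y)|\le2$ and $|\xi'|\le r$. The bound on $f_t$ follows from
\eqref{eq:gauss} and \eqref{eq:flat}.
\end{proof}

Regarding $p_t$ as a function of $r$, we can write the last two terms in the
definition of $q(s,t)$ as
\begin{equation}\label{eq:area}
-\int_0^\infty\partial_r(p_sp_t)\,S(r)\,dr,\qquad
S(r)=\int_\bd\big(\sigma(B(y,r))-\omega_{d-1}r^{d-1}\big)\,d\sigma(y),
\end{equation}
where $\omega_{d-1}$ is the volume of the unit ball in $\R^{d-1}$. For
$r\le c$, the set $\bd\cap B(y,r)$ is a graph of slope $O(Ar^\beta)$ over the
tangent plane. Its area element is $1+O(A^2r^{2\beta})$, and its projection
lies between the balls of radii $r(1+CA^2r^{2\beta})^{-1/2}$ and $r$. Therefore
\begin{equation}\label{eq:S}
|S(r)|\lesssim A^2r^{d-1+2\beta},
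\end{equation}
and for $r>c$ this is trivial. Lemma~\ref{lem:point}, \eqref{eq:S} and Gaussian
integration give
\begin{equation}\label{eq:q}
|q(s,t)|\lesssim A^2(st)^{(\beta-1)/2}(s+t)^{-(d-1)/2},\qquad0<s,t\le1 .
\end{equation}
Hence $|Q(t)|\lesssim A^2t^{\beta-(d-1)/2}$, and by Proposition~\ref{pro:id},
\begin{equation}\label{eq:ode}
\Big|\frac d{dt}\big(t^{d/2-1}R(t)\big)\Big|\lesssim A^2t^{\beta-3/2},
\qquad0<t\le1 .
\end{equation}

\subsection{Smoothing the boundary}\label{ssec:smooth}

Integrating \eqref{eq:ode} with $\beta=\alpha$ would lose a logarithm at
$\alpha=1/2$. We apply it instead to smooth approximations of $\Omega$, using
the following classical facts. For a smooth set, McKean and Singer \cite{MS}
proved
\begin{equation}\label{eq:MS}
\lim_{t\to0+}t^{d/2-1}R(t)=c_dM(\Omega).
\end{equation}
For a smooth family of smooth sets with outward normal velocity $v$ and second
fundamental form $\mathrm{II}$, the derivatives of $|\Omega|$, $|\bd|$,
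$M(\Omega)$ and $Z(t)$ are, in this order,
\begin{equation}\label{eq:var}
\int_\bd v\,d\sigma,\quad\int_\bd v\,\mathcal H\,d\sigma,\quad
\int_\bd v\,(\mathcal H^2-|\mathrm{II}|^2)\,d\sigma,\quad
\int_\bd v\,b_t(x,x)\,d\sigma .
\end{equation}
The last is Hadamard's formula for the heat trace; see \cite{Oz}. By
Lemma~\ref{lem:point}, the derivative $\dot Y(t)$ of $Y(t)$ along the family
satisfies
\begin{equation}\label{eq:had}
|\dot Y(t)|=\Big|\int_\bd v\,\delta_t(x,x)\,d\sigma\Big|
\lesssim\|v\|_\infty\,t^{(\alpha-d)/2},\qquad0<t\le1 .
\end{equation}
Finally, for fixed $t$, the number $R(t)$ is continuous under $C^1$ convergence
of functions $\rho$ satisfying \eqref{eq:rho}. Indeed, the sets are then images
of the limit set under diffeomorphisms that tend to the identity in $C^1$. By
the min-max principle, the ratios of corresponding eigenvalues tend to $1$
uniformly.

\begin{proof}[Proof of Proposition~\ref{pro:heat}]
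Let $\rho_l$ be the mollification of $\rho$ at scale $l$ with an even kernel,
and let $\Omega_l=\{\rho_l>0\}$. For $0<l\le l_0$, with $l_0$ small, $\rho_l$
satisfies \eqref{eq:rho} with $2K$ in place of $K$. Moreover
$|\partial_l\rho_l|\lesssim l^\alpha$ and
$|\nabla^2\rho_l|\lesssim l^{\alpha-1}$. So the family $\Omega_l$ has normal
velocity $O(l^\alpha)$ and curvatures $O(l^{\alpha-1})$.

By \eqref{eq:var}, $|\partial_lM(\Omega_l)|\lesssim l^{3\alpha-2}$. For
$\alpha>1/2$ it follows that $M=\lim_{l\to0}M(\Omega_l)$ exists and that
\begin{equation}\label{eq:M}
|M(\Omega_l)-M|\lesssim l^{2\alpha-1}.
\end{equation}
For $\alpha\le1/2$ the same bound holds with $M=0$, because then
$\int_l^1s^{3\alpha-2}ds\le l^{2\alpha-1}/\alpha$.

Let $R_l$ be the function $R$ for $\Omega_l$, and let $t\le l_0^2$. By
\eqref{eq:var} and \eqref{eq:had},
\[
|\partial_lR_l(t)|\lesssim l^\alpha t^{(\alpha-d)/2}+l^{2\alpha-1}t^{-(d-1)/2},
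\qquad\text{so}\qquad|R(t)-R_{\sqrt t}(t)|\lesssim t^{\alpha-(d-1)/2}.
\]
Now apply \eqref{eq:ode} to $\Omega_l$ with $\beta=1$ and $A=Cl^{\alpha-1}$.
Integrating from $0$ and using \eqref{eq:MS}, we get
\[
|t^{d/2-1}R_l(t)-c_dM(\Omega_l)|\lesssim l^{2\alpha-2}\,t^{1/2}.
\]
The choice $l=\sqrt t$ and \eqref{eq:M} complete the proof.
\end{proof}

\section{Estimates at complex energies}\label{sec:complex}

In this section $h,\theta,T,\kappa,\varepsilon$ are as in \eqref{eq:par}, and
$\tau=h^2$. We use Section~\ref{ssec:half} with $(\beta,A)=(\alpha,K)$. All
estimates are for $z$ in the disc
\[
\mathcal D=\{z:|z-z_\theta|\le\theta h^{-2}/10\},
\]
whose radius is comparable to $(hT)^{-1}$. Let $\zeta$ be the square root of
$z$ with positive imaginary part. On $\mathcal D$, the numbers $|\zeta|$ and
$\im\zeta$ are comparable to $h^{-1}$ and $T^{-1}$, respectively. Integrals
$\int_\tau^\infty e^{tz}\cdots dt$ are defined for $\re z<0$ and then continued
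analytically to $\C\setminus[0,\infty)$. We put
\[
W(r)=(1+r/h)^{-(d-1)/2}e^{-cr/T}.
\]
Powers of $1+r/T$ will be absorbed into $W$ by decreasing $c$.

\subsection{Bounds for the Helmholtz equation}

The kernel of the free resolvent is
$G_z(x)=\frac i4\big(\frac{\zeta}{2\pi|x|}\big)^{d/2-1}H^{(1)}_{d/2-1}(\zeta|x|)$.
By the standard bounds on Hankel functions \cite[Sections 9.1 and 9.2]{AS},
$|G_z|+h|\nabla G_z|$ is $O(h^{2-d}W(|x|))$ for $|x|\ge h$, and its integral
over $|x|\le h$ is $O(h^2)$. Since $W(|x-x'|)\le W(|x|)e^{C|x'|/h}$, it follows
that
\begin{equation}\label{eq:G}
|F|\le\bar p_\tau\quad\Longrightarrow\quad
|G_z*F|+h|\nabla G_z*F|\lesssim h^{2-d}W .
\end{equation}
For $n=0,1,2$ let $g_n=\int_\tau^\infty e^{tz}p_t\,t^{-n}dt$. Then
$g_0=e^{\tau z}G_z*p_\tau$. As a function of the radius $r$, $g_n$ is
$(4\pi)^n$ times the function $g_0$ in dimension $d+2n$. Applying \eqref{eq:G}
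in that dimension to $p_\tau$ and its derivatives, we get
\begin{equation}\label{eq:g}
|\nabla^jg_n|\lesssim h^{2-d-n-j}(r+h)^{-n}W\quad(j\le2),\qquad
|(\Delta+z)g_1|\lesssim h^{-d}(r+h)^{-2}W .
\end{equation}
The last bound follows from $(\Delta+z)g_1=g_2-e^{\tau z}p_\tau/\tau$.

The next lemma is a standard type of consequence of Rellich's identity; compare
\cite{ML}. We write $\|\cdot\|_\Omega$ and $\|\cdot\|_\bd$ for the $L^2$ norms
and $\nabla_{\!\mathrm{tan}}$ for the tangential gradient.

\begin{lemma}\label{lem:helm}
If $U\in C^1(\overline\Omega)$ and $F=(-\Delta-z)U\in L^2(\Omega)$, then
\[
\|\partial_\nu U\|_\bd^2+T^{-1}h^{-2}\|U\|_\Omega^2\lesssim
\|\nabla_{\!\mathrm{tan}}U\|_\bd^2+h^{-2}\|U\|_\bd^2+T\|F\|_\Omega^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\|\nabla U\|_\Omega^2+|z|\|U\|_\Omega^2$. Multiply the equation
by $\bar\zeta\,\overline U$, integrate and take imaginary parts. This gives
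$\mathcal E\im\zeta\le|\zeta|\big(\|F\|_\Omega\|U\|_\Omega
+\|\partial_\nu U\|_\bd\|U\|_\bd\big)$, and hence
\[
T^{-1}\mathcal E\lesssim T\|F\|_\Omega^2+h^{-1}\|\partial_\nu U\|_\bd\|U\|_\bd .
\]
Next use \eqref{eq:rellich} with $u=U$, $v=\overline U$ and a fixed real field
$X$ such that $X\cdot\nu\ge1$ on $\bd$. We have
\[
2\re(zU\,X\cdot\nabla\overline U)=(\re z)\,X\cdot\nabla|U|^2
-2(\im z)\im(U\,X\cdot\nabla\overline U).
\]
Integrate the first term by parts, and use $|\im z|\lesssim(hT)^{-1}$ in the
second. Since $T\le1$, we obtain
\[
\|\partial_\nu U\|_\bd^2\lesssim\|\nabla_{\!\mathrm{tan}}U\|_\bd^2
+h^{-2}\|U\|_\bd^2+T^{-1}\mathcal E+T\|F\|_\Omega^2 .
\]
The two estimates and Young's inequality prove the lemma.
\end{proof}

\subsection{The boundary kernel}

The main estimate of this section concerns
\[
E_z(x,y)=\int_\tau^\infty e^{tz}\delta_t(x,y)\,\frac{dt}t
=\sum_j\frac{e^{\tau(z-\lambda_j)}}{\lambda_j-z}\,\psi_j(x)\psi_j(y)-g_1(x-y).
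\]

\begin{lemma}\label{lem:E}
For $z\in\mathcal D$ and $x,y\in\bd$,
\[
\|E_z(\cdot,y)\|_\bd\lesssim h^{-(d+1)/2}\varepsilon,\qquad
|E_z(x,y)|\lesssim Th^{-d-1}\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $y$ and center all radial functions at $y$. Put $l=\kappa T$ and
$w=\kappa^4T$. By \eqref{eq:par}, $\varepsilon=l^\alpha$ and
\begin{equation}\label{eq:scales}
h\le w\le l\le T,\quad w^2\ge hT,\quad
\frac hw\le\kappa,\quad\frac{T^{1+\alpha}}w\le\kappa,\quad T^\alpha\le\kappa,
\quad\frac lh\ge\Big(\frac Th\Big)^{7/8}.
\end{equation}
All boundary terms will be bounded by the function
\[
\Psi=h^{-d}\big(\min\{r^\alpha,l^{1+\alpha}/r\}+\kappa r^\alpha+h^\alpha\big)W(r).
\]
Summing over dyadic annuli around $y$, we find
\begin{equation}\label{eq:Psi}
\|\Psi\|_\bd^2\lesssim h^{-d-1}\big(l^{2\alpha}+\kappa^2T^{2\alpha}
+h^{2\alpha}\log(2T/h)\big)\lesssim h^{-d-1}\varepsilon^2 .
\end{equation}

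\emph{Step 1. A boundary value problem.} The function
\[
V=\int_\tau^\infty e^{tz}D_t\,dt
=\sum_j\frac{e^{\tau(z-\lambda_j)}}{\lambda_j-z}\,\psi_j(y)\,u_j-\xi g_1
\]
belongs to $C^1(\overline\Omega)$. It satisfies
$(-\Delta-z)V=e^{\tau z}D_\tau$ in $\Omega$ and $V=-ag_1$ on $\bd$. By
\eqref{eq:delta}, \eqref{eq:flat} and \eqref{eq:g},
\begin{equation}\label{eq:EV}
|E_z-\partial_\nu V|=\tfrac12\big||\nu(x)-\nu(y)|^2g_1+\xi\xi'g_2\big|
\lesssim h^{-d}r^{2\alpha}W\lesssim\Psi .
\end{equation}
We remove the source term by means of
$V_1=e^{\tau z}G_z*(\mathbf 1_\Omega D_\tau)\in C^1(\R^d)$. By
Lemma~\ref{lem:point} and \eqref{eq:G},
\begin{equation}\label{eq:V1}
h^{-1}|V_1|+|\nabla V_1|\lesssim h^{\alpha-d}W\le\Psi .
\end{equation}

\emph{Step 2. An approximate solution.} The boundary datum $ag_1$ is a wave
that travels almost tangentially to $\bd$. We therefore approximate it by a
function supported in a thin slab. Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$
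on $[-1,1]$. Let $a_l$ be the mollification of $a$ at scale $l$ with an even
kernel, and put
\[
\tilde a=(1-\chi(r/l))\,a_l,\qquad a^*=\tilde a\,\chi(\xi/w),\qquad
\Phi=a^*g_1 .
\]
From \eqref{eq:a} we get
\[
|a-\tilde a|\lesssim\min\{r,l\}^{1+\alpha},\qquad
|\nabla(a-\tilde a)|\lesssim\min\{r,l\}^\alpha,\qquad
|\nabla^2\tilde a|\lesssim l^{\alpha-1}.
\]
The function $a^*$ is supported in $\{r\ge l,\ |\xi|\le2w\}$. Using
$r\partial_r\xi=\xi$ and \eqref{eq:scales}, we find
\[
|a^*|\lesssim r^{1+\alpha},\quad|\partial_ra^*|\lesssim r^\alpha,\quad
|\nabla a^*|\lesssim\frac{r^{1+\alpha}}w,\quad
|\Delta a^*|\lesssim l^{\alpha-1}+\frac{r^\alpha}w+\frac{r^{1+\alpha}}{w^2}
\lesssim\frac{r^\alpha}h\Big(1+\frac rT\Big).
\]
Since $g_1$ is radial, \eqref{eq:g} now gives
\[
|(\Delta+z)\Phi|=|a^*(\Delta+z)g_1+2\partial_ra^*\,\partial_rg_1+g_1\Delta a^*|
\lesssim h^{-d}T^\alpha r^{-1}W .
\]
The sphere of radius $r$ meets the slab $|\xi|\le2w$ in a set of area
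$O(wr^{d-2})$. Hence
\begin{equation}\label{eq:res}
T\|(\Delta+z)\Phi\|_\Omega^2\lesssim h^{-d-1}T^{1+2\alpha}w\int_l^\infty
\frac{dr}{r^3}\lesssim h^{-d-1}T^{2\alpha}\kappa^2\le h^{-d-1}\varepsilon^2 .
\end{equation}

On $\bd$ we have $|1-\chi(\xi/w)|\lesssim|\xi|/w\lesssim\kappa(r/T)^{1+\alpha}$
by \eqref{eq:flat} and \eqref{eq:scales}. Also
$h|\nabla(\chi(\xi/w))|\lesssim\kappa$. Writing
$a-a^*=(a-\tilde a)+\tilde a\,(1-\chi(\xi/w))$, we obtain on $\bd$
\begin{equation}\label{eq:data}
h^{-1}|(a-a^*)g_1|+|\nabla((a-a^*)g_1)|
\lesssim h^{-d}\,\frac{|a-a^*|+h|\nabla(a-a^*)|}{r+h}\,W\lesssim\Psi .
\end{equation}
Moreover $|\partial_\nu r|=|\xi'|/r\lesssim r^\alpha$, so that
\begin{equation}\label{eq:dPhi}
|\partial_\nu\Phi|\le|\nabla a^*||g_1|+|a^*||\partial_rg_1||\partial_\nu r|
\lesssim h^{-d}\big(r^\alpha h/w+r^{2\alpha}\big)W\lesssim\Psi .
\end{equation}

\emph{Step 3. Conclusion.} Put $U=V-V_1+\Phi$. Then
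$(\Delta+z)U=(\Delta+z)\Phi$ in $\Omega$ and $U=-(a-a^*)g_1-V_1$ on $\bd$.
Lemma~\ref{lem:helm}, together with \eqref{eq:Psi}, \eqref{eq:V1},
\eqref{eq:res} and \eqref{eq:data}, yields
\begin{equation}\label{eq:U}
\|\partial_\nu U\|_\bd^2+T^{-1}h^{-2}\|U\|_\Omega^2\lesssim h^{-d-1}\varepsilon^2 .
\end{equation}
By \eqref{eq:EV}, \eqref{eq:V1} and \eqref{eq:dPhi} we have
$|E_z-\partial_\nu U|\lesssim\Psi$. This proves the $L^2$ bound.

For the pointwise bound apply \eqref{eq:ell} to $V$ on a ball of radius $h$,
with $\phi=-ag_1$ and $F=e^{\tau z}D_\tau$. By \eqref{eq:a}, \eqref{eq:g} and
Lemma~\ref{lem:point}, the supremum in \eqref{eq:ell} is $O(h^{-d}T^\alpha)$.
We also have $|V-U|\le|V_1|+|\Phi|\lesssim h^{1-d}T^\alpha$ and
$\Psi\lesssim h^{-d}T^\alpha$. With \eqref{eq:EV} and \eqref{eq:U} we conclude
\[
|E_z(x,y)|\lesssim h^{-1-d/2}\|U\|_\Omega+h^{-d}T^\alpha
\lesssim h^{-d}\big((T/h)^{1/2}\varepsilon+T^\alpha\big).
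\]
Since $T^\alpha\le\varepsilon/\kappa\le\varepsilon T/h$, the lemma follows.
\end{proof}

\subsection{Proof of Propositions \ref{pro:complex} and \ref{pro:cluster}}

\begin{proof}[Proof of Proposition~\ref{pro:complex}]
For $\re z<0$,
\[
\widehat Q(z)=\int_0^\infty\!\!\int_0^\infty(s+t)^me^{(s+t)z}q(s,t)\,ds\,dt .
\]
By \eqref{eq:q}, the square $s,t<\tau$ contributes an entire function which is
$O(h^{2m+3-d+2\alpha})$ on $\mathcal D$. This is within the claimed bound,
because $h\le T$ and $h^\alpha\le\varepsilon$.

Write $\delta^<=\int_0^\tau e^{tz}\delta_t\,dt$ and
$\delta^>=\int_\tau^\infty e^{tz}\delta_t\,dt$, and likewise for $f$ and $p$.
By \eqref{eq:area}, the rest of $\widehat Q$ is $\partial_z^mJ$, where
\[
J=\iint\big(2f^<f^>+(f^>)^2-2\delta^<\delta^>-(\delta^>)^2\big)d\sigma\,d\sigma
-\int_0^\infty\partial_r\big(2p^<g_0+g_0^2\big)S(r)\,dr .
\]
Here $\delta^>=\partial_zE_z$ and
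$f^>=2^{-1/2}|\nu(x)-\nu(y)|\,(\delta^>+g_0)$. So $J$ is analytic in
$\C\setminus[0,\infty)$. By Cauchy's estimate it suffices to show
$|J|\lesssim T^2h^{1-d}\varepsilon^2$ on the disc concentric with $\mathcal D$
of half the radius.

On that disc, Lemma~\ref{lem:E} and Cauchy's estimate give
\[
\|\delta^>(\cdot,y)\|_\bd\lesssim Th^{(1-d)/2}\varepsilon,\qquad
|\delta^>|\lesssim T^2h^{-d}\varepsilon .
\]
The same bounds hold for $f^>$. Indeed,
$|\nu(x)-\nu(y)||g_0|\lesssim h^{2-d}r^\alpha W$ has $L^2$ norm
$O(h^{(3-d)/2}T^\alpha)$ and supremum $O(h^{2-d}T^\alpha)$, and
$hT^\alpha\le T\varepsilon$. By Lemma~\ref{lem:point},
\[
\int_\bd(|\delta^<|+|f^<|)\,d\sigma(x)\lesssim\int_0^\tau t^{(\alpha-1)/2}dt
\lesssim h^{1+\alpha}\le h\varepsilon .
\]
Thus the double integral in $J$ is $O(T^2h^{1-d}\varepsilon^2)$.

By \eqref{eq:S} and \eqref{eq:g}, the remaining integral in $J$ is at most a
constant times
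\[
h^{2-d}\int_0^\tau\big(t^{\alpha-1/2}+h^{-1}t^\alpha\big)dt
+h^{3-2d}\int_0^\infty W^2r^{d-1+2\alpha}dr\lesssim h^{2-d}T^{1+2\alpha}.
\]
This is at most $T^2h^{1-d}\varepsilon^2$, since $h/T\le\kappa^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cluster}]
Take $h=1/k$, $T=1$ and $z=z_{\pi h}$. By Lemma~\ref{lem:E} and \eqref{eq:g},
the kernel
\[
\im\big(e^{-\tau z}(E_z+g_1)\big)=\sum_j\eta_j\,\psi_j(x)\psi_j(y),\qquad
\eta_j=\frac{e^{-\tau\lambda_j}\im z}{|\lambda_j-z|^2}\ge0,
\]
has squared norm $O(h^{-d-1})$ in $L^2(\bd\times\bd)$. This squared norm equals
\[
\sum_{i,j}\eta_i\eta_j\Big(\int_\bd\psi_i\psi_j\,d\sigma\Big)^2
\ge\sum_j\eta_j^2\|\psi_j\|_\bd^4 .
\]
Let $k\ge2$ and $|\sqrt{\lambda_j}-k|\le1$. Then $\eta_j\gtrsim h$, and
$\|\psi_j\|_\bd^2\gtrsim h^{-2}$ by \eqref{eq:rell2}. Each such $j$ therefore
contributes at least $ch^{-2}$, and there are $O(h^{1-d})$ of them. For $k<2$
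the claim follows from $Z(1)\le(4\pi)^{-d/2}|\Omega|$.
\end{proof}

\section{Optimality}\label{sec:opt}

We now prove the last assertion of Theorem~\ref{thm:main}. Suppose that the
remainder in \eqref{eq:two} is $o(h^{-d+1+\vartheta})$ for some
$\vartheta\le1$. Then the formula
$Z(t)=t^2\int_0^\infty\sum_j(\lambda-\lambda_j)_+e^{-t\lambda}\,d\lambda$ gives
$R(t)=o(t^{(\vartheta+1-d)/2})$. For a ball and $\vartheta=1$ this contradicts
\eqref{eq:MS}, which settles the case $\alpha\ge1/2$.

For $\alpha<1/2$ it suffices to construct a $C^{1,\alpha}$ set with
\begin{equation}\label{eq:lower}
\limsup_{t\to0+}t^{(d-1)/2-\alpha}R(t)>0 .
\end{equation}
We use the idea behind the Lipschitz examples of Frank and Larson \cite{FLerr}:
oscillations on a scale below $\sqrt t$ add surface area but have little effect
on $Z(t)$. Estimate \eqref{eq:had} provides the precision needed here.

Start from a bounded domain $\Omega_0$ with a smooth defining function $\rho_0$
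that equals $x_d$ on $[-2,2]^d$. Let $\chi$ be as in the proof of
Lemma~\ref{lem:E}. For lengths $l_n>0$ with $l_{n+1}\le l_n/2$, to be chosen
below, put
\[
\varphi_N(x')=\chi(|x'|)\sum_{n=1}^Nl_n^{1+\alpha}\sin(x_1/l_n),\qquad
\Omega_N=\{x:\rho_0(x)-\chi(x_d)\varphi_N(x')>0\}.
\]
Since $\sum_n\min\{l_n^\alpha,l_n^{\alpha-1}r\}\lesssim r^\alpha$, the
functions $\varphi_N$ are bounded in $C^{1,\alpha}$, independently of the
choice of the $l_n$. Their $C^1$ norm is $O(l_1^\alpha)$, and they converge in
$C^1$. If $l_1$ is small, then $\partial\Omega_N$ is the graph of $\varphi_N$
inside the cube. Moreover, the defining functions, their convex combinations
and their limit all satisfy \eqref{eq:rho} with one fixed $K$. Let $\Omega$ be
the limit set, and let $R_N$ and $Y_N$ be the functions $R$ and $Y$ for
$\Omega_N$.

Suppose that $l_1,\dots,l_{N-1}$ have been chosen. The function
$\sqrt{1+|p|^2}$ is uniformly convex for $|p|\le1$. Expanding the area at
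$\varphi_{N-1}$ and integrating the linear term by parts, we get
\[
|\partial\Omega_N|-|\partial\Omega_{N-1}|\ge
c\int|\nabla(\varphi_N-\varphi_{N-1})|^2dx'-C_N\,l_N^{1+\alpha}
\ge c\,l_N^{2\alpha}
\]
for sufficiently small $l_N$. Here $C_N$ depends only on $\varphi_{N-1}$, and
$c$ does not depend on $N$. The linear interpolation from $\varphi_{N-1}$ to
$\varphi_N$ has normal velocity $O(l_N^{1+\alpha})$. So \eqref{eq:had} gives
\[
|Y_N(t)-Y_{N-1}(t)|\le C\,l_N^{1+\alpha}\,t^{(\alpha-d)/2},\qquad0<t\le1,
\]
with $C$ independent of $N$. At $t_N=(\Lambda l_N)^2\le1$ we therefore have
\[
t_N^{(d-1)/2-\alpha}\big(R_N(t_N)-R_{N-1}(t_N)\big)
\ge c\Lambda^{-2\alpha}-C\Lambda^{-1-\alpha}.
\]
Fix $\Lambda$, independently of $N$, so large that the right side is a positive
number $2c_0$.

By \eqref{eq:MS} and $\alpha<1/2$, we have
$t^{(d-1)/2-\alpha}R_{N-1}(t)\to0$ as $t\to0$. Also $R_N(t)\to R_{N-1}(t)$ for
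fixed $t$ as $l_N\to0$, by the continuity noted in Section~\ref{ssec:smooth}.
We can thus choose $l_N$ inductively so small that
\[
t_n^{(d-1)/2-\alpha}R_N(t_n)>c_0\qquad\text{for all }n\le N .
\]
Letting $N\to\infty$, we obtain $t_n^{(d-1)/2-\alpha}R(t_n)\ge c_0$ for all
$n$. This proves \eqref{eq:lower} and completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
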